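\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DB}{\overrightarrow{\Delta}}

\title[Fujita--Kato theorems without Riesz transforms]
{The Fujita--Kato theorems on non-compact manifolds without Riesz transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pierfelice's Fujita--Kato theorems for the incompressible Navier--Stokes equations on Cartan--Hadamard manifolds with negative Ricci curvature. We also reprove her dispersive and smoothing estimates for the vectorial heat equation, with the same decay rates. The argument uses no Riesz transform, no derivative of the curvature and no Stokes semigroup.
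\end{abstract}

\maketitle

\section{Introduction}

In $\mathbb{R}^n$, the velocity $u$ and the pressure $\mathsf p$ of a viscous incompressible fluid obey
\[
\partial_t u+(u\cdot\nabla)u+\grad \mathsf p=\Delta u,\qquad \dive u=0 .
\]
Leray \cite{Leray} built global weak solutions from the energy inequality. Fujita and Kato \cite{FK} instead projected the system onto divergence free fields and solved Duhamel's formula by iteration. In the scale invariant space $L^n$, this method gives a unique local solution, which is global if the datum is small \cite{Kato}, \cite{Weissler}.

Pierfelice \cite[Theorems 5.2 and 5.4]{P} carried this result over to simply connected manifolds of bounded geometry with nonpositive sectional curvature and negative Ricci curvature. Her data are in $L^n$ if the metric is Einstein, and in $L^n\cap L^2$ in general. Small data give global solutions that decay exponentially, and on surfaces all solutions are global. Her proof rests on a pointwise gradient inequality of Bakry type, which involves the derivative of the curvature. It also uses the $L^p$ boundedness of Riesz transforms \cite{Lohoue}, both for the Bochner Laplacian and for the Leray projector. It continues with large time estimates for the Stokes semigroup, a separate fixed point space for each case, and the vorticity equation in dimension two.

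The later treatments known to us keep these tools. Balentine \cite{Bal} starts from the estimates of \cite{P}. Chaves-Santos and Ferreira \cite{CSF} work in Morrey spaces, with pointwise kernel bounds and Riesz transforms. Wang and Braunstein \cite{WB} treat small $L^3$ data on sufficiently pinched $3$-manifolds, using the covariant Riesz transform and the $L^p$ norm of the projector. On the linear side, Han and Wang \cite{HW} obtain gradient bounds for the heat kernel on forms, and the covariant Riesz transform, assuming only bounded curvature. They use parabolic regularity in harmonic coordinates.

Here we prove Pierfelice's theorems from three elementary observations.
\begin{enumerate}
\item For $p\le2$, the $L^p$ smoothing estimate holds on every tensor bundle by one integration by parts. The case $p>2$ is dual to the case $p<2$ for tensors with one more index, provided the curvature is left inside a divergence.
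\item The Leray projector need not be estimated on $L^p$. It only occurs composed with the heat semigroup, and this composition is an absolutely convergent integral of smoothing operators.
\item The fixed point argument is needed only for $t\le1$. A small solution is small again after a fixed time, so the local theorem can be repeated.
\end{enumerate}

The techniques themselves are classical. The test function in (1) comes from the usual proof of $L^p$ analyticity \cite[Chapter 7]{Pazy}. For scalar functions, the estimate for $p\le2$ on any complete manifold is in Coulhon and Duong \cite{CD}. The commutation formula is standard; it underlies, for instance, the derivative formulas of \cite{DT}. The integral in (2) is the familiar representation of the Oseen kernel in $\mathbb R^n$ (for this kernel see \cite{LR}). The time weights are Kato's, and on surfaces we use Leray's lower bound on the rate of blow-up.

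Section \ref{s:geo} lists the hypotheses and the background facts that we quote. Section \ref{s:ns} puts the system in integral form. Section \ref{s:lin} proves the linear estimates, and Section \ref{s:fk} states and proves the main result, Theorem \ref{main}. We do not discuss the separate question of weak solutions treated in \cite[Section 6]{P}.

\section{Geometric background}\label{s:geo}

\subsection{Notation}
We identify vectors and covectors through the metric $g$. We write $\|\cdot\|_p$ for the $L^p$ norm, $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing and $p'$ for the conjugate exponent. The divergence is $\dive=-\nabla^*$, so that $|\dive F|\le\sqrt n\,|\nabla F|$. The Laplace--Beltrami operator is $\Delta_g$, the Bochner Laplacian is $\DB=-\nabla^*\nabla$, and $r$ is the Ricci endomorphism. On vector fields, the Hodge Laplacian and its semigroup are
\[
\Delta_H=-\DB+r,\qquad S_t=e^{-t\Delta_H}.
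\]
A \emph{Schr\"odinger operator} is an operator $A=\nabla^*\nabla+V$ on a tensor bundle, with $V$ a smooth, bounded, symmetric endomorphism.

\subsection{Hypotheses and standard facts}
Throughout, $M$ is complete, simply connected, of dimension $n\ge2$, and its sectional curvature $\kappa$ and Ricci curvature satisfy
\begin{equation}\tag{H}
\kappa\le0,\qquad -c_0^{-1}g\le\Ric\le-c_0\,g\quad\text{for some }c_0>0 .
\end{equation}
These are hypotheses (H2) and (H3) of \cite{P}; we do not assume the other two. They imply $-c_0^{-1}\le\kappa\le0$, so the curvature tensor is bounded. We quote three facts.

\begin{itemize}
\item[(F1)] On a complete manifold, $C_c^\infty$ is dense in $W^{1,p}$ for $p<\infty$. Schr\"odinger operators are essentially self-adjoint on $C_c^\infty$, with form domain $H^1$. On $H^1$ one has $S_t\grad=\grad e^{t\Delta_g}$ and $\dive S_t=e^{t\Delta_g}\dive$. See \cite{Str}, \cite{BMS}.
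\item[(F2)] There is $\delta>0$ such that $\delta\|f\|_2^2\le\|\nabla f\|_2^2$ for all functions $f\in H^1$ \cite{Setti}. We fix any such $\delta$; it is called $\delta_n$ in \cite{P}.
\item[(F3)] The kernel of $e^{t\Delta_g}$ is at most $G=(4\pi t)^{-n/2}e^{-d^2/4t}$, where $d$ is the distance \cite{DGM}. (The reason is that $(\partial_t-\Delta_g)G=(\Delta_gd^2-2n)G/4t\ge0$ when $\kappa\le0$.)
\end{itemize}

\section{The Navier--Stokes equations on $M$}\label{s:ns}

With the viscosity operator $L=\DB+r$ of Ebin and Marsden \cite{EM}, the system is
\begin{equation}\label{NS}
\partial_tu+\nabla_uu+\grad\mathsf p=Lu,\qquad\dive u=0,\qquad u(0)=u_0 .
\end{equation}
Uniqueness can fail if the pressure is not normalized \cite{CC}, \cite{KM}. As in \cite{P}, we take
\begin{equation}\label{pressure}
\mathsf p=(-\Delta_g)^{-1}\dive(\nabla_uu-2ru).
\end{equation}
By (F2), the operator $\PP=I+\grad(-\Delta_g)^{-1}\dive$ is well defined on $L^2$, where it is the orthogonal projection onto divergence free fields. Since $L=-\Delta_H+2r$, the system becomes
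\[
\partial_tu+\Delta_Hu=\PP N(u),\qquad N(u)=2ru-\dive(u\otimes u).
\]

\begin{definition}\label{def}
Put $\sigma_q=\frac12-\frac n{2q}$. A \emph{mild solution} on $[0,T]$ is a field $u\in C([0,T];L^n)$ such that $t^{\sigma_q}\|u(t)\|_q$ is bounded for some $q\in(n,\infty)$, and
\begin{equation}\label{mild}
u(t)=\Phi u(t):=S_tu_0+\int_0^tS_{t-s}\PP N(u(s))\,ds .
\end{equation}
The operators $S_t\PP$ and $S_t\PP\dive$ are extended to $L^p$ in Proposition \ref{oseen}.
\end{definition}

\begin{remark}
In \cite{P}, Duhamel's formula is written with the semigroup $U_t$ generated by $-\Delta_H+2\PP r$. The two integral equations are transformed into each other by the identity $U_t=S_t+2\int_0^tS_{t-s}\PP rU_s\,ds$. The class in Definition \ref{def} contains each of the uniqueness classes used in \cite[Section 5]{P}.
\end{remark}

\section{Dispersive and smoothing estimates}\label{s:lin}

\subsection{The vectorial heat equation}
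The next two statements are Theorems 4.1 and 4.2 of \cite{P}, under (H) alone. Set
\[
\gamma_{p,q}=\frac\delta2\Big(\frac1p-\frac1q\Big)+\frac{4\delta}{p'q}.
\]

\begin{theorem}[Dispersive estimates]\label{disp}
For $1\le p\le q\le\infty$ and $t>0$,
\[
\|e^{tL}u_0\|_q\le\big(C\max(t^{-n/2},1)\big)^{\frac1p-\frac1q}\,e^{-(c_0+\gamma_{p,q})t}\,\|u_0\|_p .
\]
\end{theorem}

\begin{theorem}[Smoothing estimates]\label{smooth}
For $1<p<\infty$ and $t>0$,
\[
\|\nabla e^{tL}u_0\|_p\le C\max(t^{-1/2},1)\,e^{-(c_0+\gamma_{p,p})t}\,\|u_0\|_p .
\]
\end{theorem}

In the proofs we take data in $C_c^\infty$. General data follow by density, and $L^\infty$ data by duality.

\subsection{Proof of Theorem \ref{disp}}
This part follows \cite{P}, except that (F3) replaces the Sobolev and Nash arguments. We first recall the proof of the domination principle of \cite{HSU}: if $A$ is a Schr\"odinger operator with $V\ge a$, then
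\begin{equation}\label{dom}
|e^{-tA}u_0|\le e^{-at}e^{t\Delta_g}|u_0| .
\end{equation}
We may assume $a=0$. For $u=e^{-tA}u_0$ and $h=(|u|^2+\varepsilon^2)^{1/2}$ we have $|\nabla h|\le|\nabla u|$, and so
\[
h\,(\partial_t-\Delta_g)h=|\nabla h|^2-|\nabla u|^2-g(Vu,u)\le0 .
\]
Thus $h-\varepsilon-e^{t\Delta_g}|u_0|$ is an $H^1$ subsolution which is initially nonpositive. Testing with its positive part shows that it stays so. Letting $\varepsilon\to0$ gives \eqref{dom}.

For $A=-L$ we can take $a=c_0$, so it remains to estimate $e^{t\Delta_g}$. If $f=e^{t\Delta_g}f_0$ with $f_0\ge0$, and $2\le m<\infty$, then (F2) gives
\[
\frac d{dt}\int_Mf^m=-\frac4{m'}\|\nabla f^{m/2}\|_2^2\le-\frac{4\delta}{m'}\int_Mf^m .
\]
By duality, and since $e^{t\Delta_g}$ contracts $L^1$ and $L^\infty$,
\begin{equation}\label{gap}
\|e^{t\Delta_g}\|_{m\to m}\le e^{-4\delta t/(mm')},\qquad1\le m\le\infty .
\end{equation}
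Next, $\|e^{t\Delta_g}\|_{1\to\infty}\le C\max(t^{-n/2},1)e^{-\delta t}$. For $t\le1$ this is (F3). For $t>1$, factor the operator as $e^{\Delta_g/2}e^{(t-1)\Delta_g}e^{\Delta_g/2}$ through $L^2$. Now interpolate this bound, with weight $\theta=\frac1p-\frac1q<1$, and \eqref{gap} for $m=(1-\theta)q$. The resulting decay rate is $\theta\delta+4\delta/((1-\theta)p'q)\ge\gamma_{p,q}$. \qed

\medskip
By \eqref{dom}, every Schr\"odinger operator therefore satisfies
\begin{equation}\label{LpLq}
\|e^{-tA}\|_{p\to q}\le Ct^{-\frac n2(\frac1p-\frac1q)},\qquad0<t\le1,\quad1\le p\le q\le\infty .
\end{equation}
By interpolation with $L^2$, its semigroup is strongly continuous on $L^p$ for $1<p<\infty$.

\subsection{Proof of Theorem \ref{smooth}}
We show that every Schr\"odinger operator $A$ on vector fields satisfies, for $1<p<\infty$,
\begin{equation}\label{grad}
\|\nabla e^{-tA}\|_{p\to p}\le Ct^{-1/2},\qquad0<t\le1 .
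\end{equation}
The theorem follows, since for $t>1$ we can write $\nabla e^{tL}=\nabla e^{L}e^{(t-1)L}$ and use Theorem \ref{disp}.

\begin{lemma}\label{low}
For $1<p\le2$, estimate \eqref{grad} holds on every tensor bundle.
\end{lemma}

\begin{proof}
We estimate the adjoint $e^{-tA}\nabla^*$ on $L^q$, where $q=p'\ge2$. Complexify the bundle, and add a constant to $V$ so that $V\ge1$. Put $\omega=\arctan(q-1)$ and fix $\vartheta\in(\frac\pi2,\pi-\omega)$. For $F\in C_c^\infty$ and $\arg\lambda=\pm\vartheta$, let $u=(\lambda+A)^{-1}\nabla^*F$.

We test this equation with $\varphi=w^{q-2}u$, where $w=\min(|u|,k)$ and $k>0$. Since $\nabla\varphi=w^{q-2}\nabla u+d(w^{q-2})\otimes u$ and $w$ is a nondecreasing function of $|u|$,
\[
\operatorname{Re}g(\nabla u,\overline{\nabla\varphi})\ge w^{q-2}|\nabla u|^2,\qquad|\nabla\varphi|\le(q-1)w^{q-2}|\nabla u| .
\]
In particular $\varphi\in H^1$. With $E=\int w^{q-2}|u|^2$ and $D=\int w^{q-2}|\nabla u|^2$, we obtain
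\[
\lambda E+z=\langle F,\nabla\varphi\rangle,\qquad\operatorname{Re}z\ge D,\quad|\operatorname{Im}z|\le(q-1)D,
\]
where $z=\langle\nabla u,\nabla\varphi\rangle+\langle Vu,\varphi\rangle$. The angle between $\lambda E$ and $z$ is at most $\vartheta+\omega<\pi$. Hence
\[
|\lambda|E+D\le C|\langle F,\nabla\varphi\rangle|\le CD^{1/2}\Big(\int w^{q-2}|F|^2\Big)^{1/2}.
\]
Absorbing $D$ and using H\"older's inequality, we get
\[
|\lambda|\,\|w\|_q^q\le|\lambda|E\le C\|w\|_q^{q-2}\|F\|_q^2 .
\]
As $E$ is finite, we may divide and let $k\to\infty$. This gives $\|u\|_q\le C|\lambda|^{-1/2}\|F\|_q$. Cauchy's formula $e^{-tA}=\frac1{2\pi i}\int e^{t\lambda}(\lambda+A)^{-1}d\lambda$ along the rays $\arg\lambda=\pm\vartheta$ now yields
\[
\|e^{-tA}\nabla^*F\|_q\le C\|F\|_q\int_0^\infty e^{ts\cos\vartheta}s^{-1/2}\,ds=Ct^{-1/2}\|F\|_q .\qedhere
\]
\end{proof}

\begin{lemma}
For $2<p<\infty$, estimate \eqref{grad} holds on vector fields.
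\end{lemma}

\begin{proof}
In an orthonormal frame, let $R_{ji}=[\nabla_j,\nabla_i]$ be the curvature acting on vectors. Two applications of the Ricci identity give, with summation over $j$,
\[
\nabla_j\nabla_j\nabla_iu=\nabla_i\nabla_j\nabla_ju+(\Ric_{ij}+R_{ji})\nabla_ju+\nabla_j(R_{ji}u).
\]
We do not expand the last term. Define
\[
(V_1\psi)_i=(\Ric_{ij}+R_{ji})\psi_j,\qquad(Zu)_{ji}=R_{ji}u+g_{ji}Vu .
\]
Both maps are bounded, and $V_1$ is symmetric because $R_{ji}^*=R_{ij}$. So $A_1=\nabla^*\nabla+V_1$ is a Schr\"odinger operator on $2$-tensors, and the identity reads $A_1\nabla u=\nabla Au+\nabla^*(Zu)$. Its weak form
\[
\langle\nabla u,A_1\psi\rangle-\langle Au,\nabla^*\psi\rangle=\langle Zu,\nabla\psi\rangle
\]
extends by (F1) to all $u$ and $\psi$ in the domains of $A$ and $A_1$.

Let $u(s)=e^{-sA}u_0$ and $\psi(s)=e^{-sA_1}\psi_0$. Integrating the derivative of $s\mapsto\langle\nabla u(s),\psi(t-s)\rangle$, we find
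\[
\langle\nabla u(t),\psi_0\rangle=\langle u_0,\nabla^*\psi(t)\rangle+\int_0^t\langle Zu(s),\nabla\psi(t-s)\rangle\,ds .
\]
Apply \eqref{LpLq} to $u$ in $L^p$, and Lemma \ref{low} to $\psi$ in $L^{p'}$. The right side is then at most $C(t^{-1/2}+t^{1/2})\|u_0\|_p\|\psi_0\|_{p'}$ in absolute value.
\end{proof}

\subsection{The projected heat semigroup}

\begin{prop}\label{oseen}
Let $1<p\le q<\infty$, $j,k\in\{0,1\}$ and $\alpha=\frac{j+k}2+\frac n2(\frac1p-\frac1q)$. For $0<t\le1$,
\[
\|\nabla^jS_t\PP\dive^k\|_{p\to q}\le
\begin{cases}Ct^{-\alpha}&\text{if }\alpha>0,\\ C(1+|\log t|)&\text{if }\alpha=0.\end{cases}
\]
The operators $S_t\PP\dive^k$ take divergence free values. If $f\in L^p$ is divergence free, then so is $S_tf$, and $S_t\PP f=S_tf$.
\end{prop}

\begin{proof}
By (F1) and the formula $(-\Delta_g)^{-1}=\int_0^\infty e^{s\Delta_g}ds$, we have on $C_c^\infty$
\begin{equation}\label{os}
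S_t\PP=S_t+\int_t^\infty\grad e^{s\Delta_g}\dive\,ds .
\end{equation}
The first term contributes $Ct^{-\alpha}$, by \eqref{LpLq}, \eqref{grad} and duality. For the integral, put $\tau=\frac14\min(s,1)$ and use (F1) to write
\begin{multline}\label{factor}
\nabla^j\grad e^{s\Delta_g}\dive\dive^k\\
=(\nabla^jS_\tau)\,(S_\tau\grad)\,e^{(s-4\tau)\Delta_g}\,(\dive S_\tau)\,(S_\tau\dive^k).
\end{multline}
By \eqref{grad}, the operators $\nabla S_\tau$ and $\dive S_\tau$ have norm $O(\tau^{-1/2})$ on every $L^m$, $1<m<\infty$. So do their adjoints $-S_\tau\dive$ and $-S_\tau\grad$. We use \eqref{gap} for the middle factor, and pass from $L^p$ to $L^q$ in the leftmost one by \eqref{LpLq}. The product has norm at most $C\tau^{-1-\alpha}e^{-\gamma_{p,p}s}$, and integration over $s>t$ gives the estimate.

Let $f\in L^p$ be divergence free and $\phi\in C_c^\infty(M)$. Then $e^{t\Delta_g}\phi\in W^{1,p'}$, so
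$\langle S_tf,\grad\phi\rangle=\langle f,\grad e^{t\Delta_g}\phi\rangle=0$ by (F1). Thus $\dive S_tf=0$, and by \eqref{factor} the integral in \eqref{os} vanishes on $f$. The case $p=2$ shows that $S_t\PP\dive^kF$ is divergence free for $F\in C_c^\infty$, and density does the rest.
\end{proof}

In the same way, $e^{s\Delta_g}\dive=e^{(s-\tau)\Delta_g}\dive S_\tau$ has norm $O(\tau^{-1/2}e^{-\gamma_{p,p}s})$ on $L^p$. Hence the operator $(-\Delta_g)^{-1}\dive$ in \eqref{pressure} is bounded on $L^p$.

\section{Fujita--Kato theorems}\label{s:fk}

\begin{theorem}[Well-posedness on $M$]\label{main}
Assume {\rm(H)}, and let $u_0\in L^n$ be divergence free. For some $T>0$ there is a unique mild solution $u$ on $[0,T]$, and it solves \eqref{NS}--\eqref{pressure} in the sense of distributions. If also $u_0\in L^2$, then $u\in C([0,T];L^n\cap L^2)$. In both settings, $T$ can be chosen locally constant in $u_0$, and the flow map is locally Lipschitz.

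The solution is global in each of the following cases:
\begin{itemize}
\item[(i)] $\Ric$ is a constant multiple of $g$, and $\|u_0\|_n$ is small;
\item[(ii)] $\|u_0\|_n+\|u_0\|_2$ is small;
\item[(iii)] $n=2$.
\end{itemize}
The smallness thresholds depend only on $M$. For all $n\le q<\infty$ and $j\in\{0,1\}$,
\begin{equation}\label{decay}
\|\nabla^ju(t)\|_q\le C(q,u_0)\min(t,1)^{-\sigma_q-j/2}\,e^{-\beta t}
\end{equation}
on $(0,T]$, and on $(0,\infty)$ in the global cases. Here $\beta=c_0+\gamma_{n,n}$ in case {\rm(i)}, and $\beta=c_0+\delta$ otherwise.
\end{theorem}

By \eqref{decay}, the solution lies in the weighted spaces of \cite{P}, including those that involve $\nabla u$. So the theorem contains Theorems 5.2 and 5.4 of \cite{P}. We note that the proof of the latter in the arXiv version uses exponents $q,\tilde q>n$ with $1/q+1/\tilde q=1/2$, which requires $n\le3$. The proof below covers every dimension.

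\subsection{Local solutions}
For fields on $(0,T]$, with $T\le1$, set
\[
\|u\|_{p,a}=\sup_{0<t\le T}t^a\|u(t)\|_p,\qquad[u]_q=\|u\|_{q,\sigma_q}.
\]
Let $X_T$ be the space of $u\in C([0,T];L^n)\cap C((0,T];L^{2n})$ such that $t^{1/4}\|u(t)\|_{2n}\to0$ as $t\to0$. Its norm is $\|u\|_{n,0}+[u]_{2n}$. When $u_0\in L^2$, we intersect it with $C([0,T];L^2)$.

\begin{lemma}\label{est}
{\rm(a)} If $u\in C([0,T];L^n)$, $[u]_{q_1}<\infty$ and $n<q<q_1$, then $t^{\sigma_q}\|u(t)\|_q\to0$ as $t\to0$.

{\rm(b)} For $n<q<\infty$, $2\le p<\infty$ and $0\le a\le\frac14$,
\[
\|\Phi u-\Phi v\|_{p,a}\le C\big(T^{1/2}+[u]_q+[v]_q\big)\|u-v\|_{p,a}.
\]

{\rm(c)} For $v\in X_T$, $n\le q<\infty$, $j\in\{0,1\}$ and $\alpha=\sigma_q+\frac j2>0$,
\[
\|\nabla^j\Phi v\|_{q,\alpha}\le C\big(\|\Phi v\|_{n,0}+\|v\|_{n,0}+[v]_{2n}\|\nabla v\|_{2n,3/4}\big).
\]
The constants do not depend on $T$ or $u_0$.
\end{lemma}

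\begin{proof}
(a) For $\phi\in C_c^\infty$, interpolate $u(t)-\phi$ between $L^n$ and $L^{q_1}$. For some $\theta\in(0,1)$, this bounds the upper limit by $\|u(0)-\phi\|_n^\theta[u]_{q_1}^{1-\theta}$, which is arbitrarily small.

(b) Write $u\otimes u-v\otimes v=(u-v)\otimes u+v\otimes(u-v)$, and measure it in $L^m$ with $\frac1m=\frac1p+\frac1q<1$. By Proposition \ref{oseen}, $\|\Phi u(t)-\Phi v(t)\|_p$ is at most
\[
C\|u-v\|_{p,a}\int_0^t\Big((t-s)^{-1/2}+([u]_q+[v]_q)(t-s)^{\sigma_q-1}s^{-\sigma_q}\Big)s^{-a}\,ds .
\]
The two integrals are constant multiples of $t^{1/2-a}$ and $t^{-a}$.

(c) We have
\[
\Phi v(t)=S_{t/2}\,\Phi v(t/2)+\int_{t/2}^tS_{t-s}\PP N(v(s))\,ds,
\]
and $\|N(v(s))\|_n\le Cs^{-1}\big(\|v\|_{n,0}+[v]_{2n}\|\nabla v\|_{2n,3/4}\big)$. Both $\nabla^jS_t$ and $\nabla^jS_t\PP$ map $L^n$ to $L^q$ with norm $O(t^{-\alpha})$. Since $\alpha<1$, the claim follows.
\end{proof}

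\noindent\emph{Uniqueness.}
Let $u$ and $v$ be mild solutions with the same datum, and take $q>n$ smaller than both of their exponents. On a short interval, (a) and (b) give $\|u-v\|_{n,0}\le\frac12\|u-v\|_{n,0}$, so $u=v$ there. The argument can be restarted at any time up to which they agree. Hence $u=v$ throughout.

\medskip
\noindent\emph{Existence.}
Let $C_1$ bound the constants in (b) for $q=2n$ and $(p,a)=(n,0)$, $(2n,\frac14)$, $(2,0)$, and the constant in (c) for $q=2n$, $j=1$. Fix $T_0\in(0,1]$ and $\rho>0$ with $C_1(T_0^{1/2}+2\rho)\le\frac12$. Suppose that
\begin{equation}\label{small}
T\le T_0\qquad\text{and}\qquad\sup_{0<t\le T}t^{1/4}\|S_tu_0\|_{2n}\le\rho/2 .
\end{equation}
By (a) and \eqref{LpLq}, this holds for a small $T$, uniformly in an $L^n$ neighbourhood of any given datum. There is also $\varepsilon>0$ such that it holds with $T=T_0$ whenever $\|u_0\|_n\le\varepsilon$.

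The map $\Phi$ preserves $X_T$. Indeed, $\Phi0=S_tu_0$ lies in $X_T$ by (a). The integral in \eqref{mild} is continuous for $t>0$, by dominated convergence after the substitution $s=ts'$. Its weighted norms tend to $0$ with $t$, by (b) applied on $(0,t]$ with $v=0$.

By (b), $\Phi$ maps the closed set $\{u\in X_T:[u]_{2n}\le\rho\}$ into itself, and at least halves distances there in each of the norms. So it has a fixed point $u$, which depends on $u_0$ in a Lipschitz way. The iterates $v_k=\Phi^k0$ satisfy $\|v_k\|_{n,0}\le C\|u_0\|_n$, and (c) gives
\[
\|\nabla v_{k+1}\|_{2n,3/4}\le C\|u_0\|_n+\tfrac12\|\nabla v_k\|_{2n,3/4}.
\]
By weak compactness, $\|\nabla u\|_{2n,3/4}\le C\|u_0\|_n$. Applying (c) to $u$ itself, we conclude that
\begin{equation}\label{loc}
\|\nabla^ju\|_{q,\sigma_q+j/2}\le C_q\|u_0\|_n,\qquad n\le q<\infty,\quad j=0,1 .
\end{equation}

By Proposition \ref{oseen}, $\dive u=0$. By \eqref{loc}, $N(u)=2ru-\nabla_uu$ is locally bounded in $L^n$ for $t>0$, and hence so is the pressure \eqref{pressure}. Moreover $S_t\PP N(u)=S_tN(u)-S_t\grad\mathsf p$. Pairing \eqref{mild} with a test field and differentiating in $t$ gives \eqref{NS}.

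\medskip
\noindent\emph{Restarting.}
Let $u$ be a mild solution on a compact interval, or a global one that tends to $0$ in $L^n$. Its values lie in a compact subset of $L^n$, so they all satisfy \eqref{small} with one time $T_1$. By uniqueness, $u$ stays continuous in $L^2$ if $u_0\in L^2$, and \eqref{loc} gives $\|\nabla^ju(t)\|_q\le C\|u(t-T_1)\|_n$ for $t\ge T_1$. It therefore remains to show, in cases (i)--(iii), that $u$ is global and that $\|u(t)\|_n=O(e^{-\beta t})$. By \eqref{loc}, it is enough to check the decay at the times $kT_0$.

\subsection{Global solutions on Einstein manifolds}
Let $\Ric=-cg$ and $\|u_0\|_n\le\varepsilon$. We compare $u$ on $[0,T_0]$ with $v(t)=e^{tL}u_0=e^{-2ct}S_tu_0$, which satisfies $[v]_{2n}\le\rho$. Since $v$ is divergence free, $S_{t-s}\PP\,rv(s)=-ce^{-2cs}S_tu_0$. Hence
\[
\Phi v(t)-v(t)=-\int_0^tS_{t-s}\PP\dive(v\otimes v)\,ds .
\]
The contraction property and the computation in (b) give
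\[
\|u-v\|_{n,0}\le2\|\Phi v-v\|_{n,0}\le C\|u_0\|_n^2 .
\]
By Theorem \ref{disp}, $\|v(T_0)\|_n\le e^{-\beta T_0}\|u_0\|_n$ with $\beta=c_0+\gamma_{n,n}$. So, as long as $x_k=\|u(kT_0)\|_n\le\varepsilon$, the solution continues to the time $(k+1)T_0$, and
\[
x_{k+1}\le e^{-\beta T_0}(1+Cx_k)\,x_k .
\]
If $x_0$ is so small that $1+Cx_0<e^{\beta T_0}$, then $x_k$ decreases geometrically and $u$ is global. The product $\prod_k(1+Cx_k)$ then converges, so $x_k=O(e^{-\beta kT_0})$. This proves (i).

\subsection{Global solutions on general manifolds}
Let $u_0\in L^n\cap L^2$. Locally uniformly for $t>0$, we have $u\in L^2\cap L^{2n}$ and $\nabla u\in L^{2n}$. By H\"older's inequality, $N(u)\in L^2$ and $|u|^2\in H^1$. By the spectral theorem, $\partial_tu$ and $\Delta_Hu$ are then locally square integrable in $t>0$ with values in $L^2$, and we may pair the equation with $u=\PP u$. Since $2\langle\nabla_uu,u\rangle=\langle u,\grad|u|^2\rangle=0$,
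\[
\frac12\frac d{dt}\|u\|_2^2+\|\nabla u\|_2^2=\langle ru,u\rangle\le-c_0\|u\|_2^2 .
\]
We apply (F2) to $|u|$, whose gradient is bounded by $|\nabla u|$. With $\beta=c_0+\delta$, we obtain
\begin{equation}\label{energy}
\|u(t)\|_2\le e^{-\beta t}\|u_0\|_2,\qquad2\int_0^t\|\nabla u\|_2^2\,ds\le\|u_0\|_2^2 .
\end{equation}

Put $y_k=e^{\beta kT_0}\|u(kT_0)\|_n$, and suppose that $y_k\le\varepsilon$. Then $u$ continues to the time $(k+1)T_0$, where its $L^{2n}$ norm is at most $C\|u(kT_0)\|_n$ by \eqref{loc}. Interpolating $L^n$ between $L^2$ and $L^{2n}$ gives
\[
y_{k+1}\le C\|u_0\|_2^\theta\,y_k^{1-\theta},\qquad\theta=\frac1{n-1}.
\]
If $\|u_0\|_n\le\varepsilon$ and $C\|u_0\|_2^\theta\le\varepsilon^\theta$, then $y_k\le\varepsilon$ for all $k$. This proves (ii).

\subsection{Large data in dimension two}
Let $n=2$. For a function $f\in H^1$ and any $t>0$, (F3) and the spectral theorem give
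\[
\|f\|_4\le\|e^{t\Delta_g}f\|_4+\int_0^t\|\Delta_ge^{s\Delta_g}f\|_4\,ds\le Ct^{-1/4}\|f\|_2+Ct^{1/4}\|\nabla f\|_2 .
\]
Optimizing in $t$ yields Ladyzhenskaya's inequality $\|f\|_4^4\le C\|f\|_2^2\|\nabla f\|_2^2$. Taking $f=|u(t)|$ and using \eqref{energy}, we see that $\|u(t)\|_4^4$ is integrable up to the maximal time of existence $T^*$.

Suppose that $T^*<\infty$. For $t$ close to $T^*$, condition \eqref{small} must fail for the datum $u(t)$ and $T=T^*-t$. The supremum in that condition is at most $CT^{1/4}\|u(t)\|_4$. Hence $\|u(t)\|_4^4\ge c/(T^*-t)$ for some $c>0$, which is not integrable. So $u$ is global, and it decays by \eqref{energy}. This proves (iii) and completes the proof of Theorem \ref{main}. \qed

\end{document}
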